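\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Phase transitions, uniqueness, and stability for noisy self-attention dynamics on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean-field models on the circle whose interaction has infinitely many Fourier modes, the main example being the noisy transformer.
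For bounded interactions satisfying the decay condition of Mun and Rosenzweig, we prove their conjecture that the uniform distribution is the only equilibrium up to the critical coupling.
Above it, under a log-concavity condition on the Fourier coefficients, we show that the minimizer of the free energy is unique up to rotations, nondegenerate and exponentially stable.
For the noisy transformer, this gives the phase diagram at every coupling strength, for all the parameters for which the transition is continuous.
\end{abstract}

\section{Introduction}

This paper describes the phase transition of the equation
\begin{equation}\label{pde}
\partial_t f=\partial_\theta^2f-K\,\partial_\theta\big(f\,\partial_\theta W*f\big),\qquad
W(\theta)=\sum_{k\ge1}\frac{2a_k}{k}\cos k\theta,\quad a_1=1,
\end{equation}
for a probability density $f$ on the circle. The parameter $K>0$ measures attraction against noise, and the first mode of the uniform distribution loses stability at $K=1$.
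The main example is $W\propto e^{\beta\cos\theta}$, up to an additive constant. This is the noisy transformer model, in which particles represent tokens interacting through self-attention~\cite{GLPR}.
The behavior of the model can be read on the sequence $(a_k)$, in the following way.
\begin{itemize}
\item[(i)] If $a_k\le1$ for all $k$, the uniform distribution is the only equilibrium for $K\le1$.
\item[(ii)] If $(a_k)$ is positive, log-concave and tends to $0$, then for every $K>1$ with $K\ge a_2$ the free energy has a unique minimizer $f^K$ up to rotations. It is nondegenerate and analytic in $K$.
\item[(iii)] If in addition $a_2\le1$, these two statements cover all values of $K$. There is exactly one phase transition. It is of second order, with critical exponent $\frac1{2m}$, where $m$ is the number of indices $k$ such that $a_k=1$.
\item[(iv)] In the situation of (iii), all solutions converge to the uniform distribution, exponentially fast if $K<1$ and at least like $t^{-1/(2m)}$ if $K=1$. For $K>1$, solutions whose free energy is close to the minimum converge exponentially fast to a rotation of $f^K$.
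\end{itemize}
The main result is point (ii), which is Theorem~\ref{thm-super}. It requires no smallness of $K-1$ or of the higher modes. For the noisy transformer, the condition $a_2\le1$ reads $\beta\le\beta_*\approx2.447$, and this is exactly the range in which the transition is continuous.

The strategy is taken from the work of Degond, Frouvelle and Liu on alignment dynamics~\cite{DFL}.
There, equilibria are von Mises--Fisher distributions whose concentration $\kappa$ solves a scalar compatibility equation, and stability is decided by the slope of that equation.
The slope has the right sign in their second order case because the order parameter $c(\kappa)$ is sublinear: $c(\kappa)/\kappa$ decreases.
Exponential convergence then follows by comparing the solution with a moving equilibrium and controlling its displacement.
Here the concentration becomes a sequence $(V_k)$. We replace the scaling $\kappa\mapsto r\kappa$ by the dilation $V_k\mapsto r^kV_k$, and we show that sublinearity along this dilation follows from the log-concavity of the Fourier coefficients of the density. The compatibility equation preserves this log-concavity.

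Models with one mode are well understood~\cite{BGP,FL,DFL}. Models with two modes are studied in~\cite{LV,MR1}. For general interactions, criteria for continuous and discontinuous transitions are given in~\cite{CP,CGPS}.
Bifurcations of the noisy transformer are analyzed in~\cite{SS,BBR}, and its metastability in~\cite{Ban}.
The closest work is that of Mun and Rosenzweig~\cite{MR2}. When $a_k\le1$, they prove that the uniform distribution is the unique minimizer for $K\le1$, and they deduce the value of $\beta_*$. They leave three questions open.
First, they obtain uniqueness of equilibria only for $K\le\frac12$, and conjecture it for $K\le1$.
Second, for $K>1$, a spectral gap about the minimizer is available when one mode dominates, and they point to the non-perturbative case as a difficult open problem.
Third, they predict the decay rates $t^{-1/2}$ and $t^{-1/4}$ at $K=1$.
We prove the conjecture for all bounded interactions. For the noisy transformer with $\beta\le\beta_*$, we solve the second problem and prove the upper bounds in the third.

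In section~\ref{sec-model}, we present the model and determine its equilibria for $K\le1$. Section~\ref{sec-stab} deals with uniqueness, stability and rates of convergence. In section~\ref{sec-phase}, we describe the phase transition and apply the results to the noisy transformer. Section~\ref{sec-conclu} lists the questions which remain open.

\section{Mean-field model and equilibria}\label{sec-model}

We first recall the model. We then treat the subcritical case, and finally set up the formulation used in the rest of the paper.

\subsection{The particle model and its mean-field limit}

The circle $\T=\mathbb R/2\pi\mathbb Z$ carries the uniform probability measure, and we write $g_k=\int_\T g\,e^{-ik\theta}$ for Fourier coefficients. The particles obey
\[
\d\theta_i=\frac KN\sum_{j=1}^NW'(\theta_i-\theta_j)\,\d t+\sqrt2\,\d B^i_t ,
\]
with independent Brownian motions $B^i$, and \eqref{pde} is the limit of this system as $N\to\infty$.
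Throughout, $W$ is bounded and has the Fourier series given in \eqref{pde}.
We set
\[
V_f=K\,W*f,\qquad Z(V)=\int_\T e^V,\qquad M_V=\frac{e^V}{Z(V)} .
\]
The free energy and its dissipation are
\[
\F(f)=\int_\T f\ln f-K\sum_{k\ge1}\frac{a_k}k|f_k|^2,\qquad
\D(f)=\int_\T f\,|\partial_\theta(\ln f-V_f)|^2 .
\]
We consider the evolution only for smooth $W$ and for smooth positive initial probability densities $f^0$. The solution is then unique, global, smooth and positive (see~\cite{CGPS}), and
\begin{equation}\label{dissip}
\frac{\d}{\d t}\F(f)=-\D(f).
\end{equation}

An \emph{equilibrium} is a probability density such that $f=M_{V_f}$. These are the critical points of $\F$. Equivalently, $f=M_V$, where the potential $V$ has mean zero and solves the compatibility equation
\begin{equation}\label{compat}
kV_k=Ka_kf_k\quad\text{for all }k\ge1 .
\end{equation}
We also call $V$ an equilibrium. The uniform distribution corresponds to $V=0$.

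\subsection{Equilibria below the threshold}

\begin{theorem}\label{thm-sub}
Suppose that $Ka_k\le1$ for all $k\ge1$. Then the uniform distribution is the only equilibrium.
\end{theorem}

No sign condition is imposed on the $a_k$.

\begin{proof}
Let $f$ be an equilibrium. Since $\ln f$ is bounded, we can write $f=|D(e^{i\theta})|^2$, where $D(z)=\sum_{j\ge0}D_jz^j$ is the outer function of modulus $\sqrt f$. For $0<r<1$, the function $\ln|D(re^{i\theta})|^2$ has Fourier coefficients $r^{|k|}(\ln f)_k$. We have
\[
f_k=\sum_{j\ge0}D_{j+k}\overline{D_j},\qquad \sum_{j\ge0}|D_j|^2=1 .
\]
With $T_k=\sum_{j\ge k}|D_j|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|f_k|^2\le T_k .
\end{equation}

Let $g=|D(re^{i\theta})|^2$. From $f\ln(f/g)\ge f-g$ we get
\[
\int_\T f\ln\frac fg\ \ge\ \sum_{j\ge0}(1-r^{2j})|D_j|^2=(1-r^2)\sum_{k\ge1}r^{2k-2}T_k .
\]
On the other hand, let $\kappa_k=\max(Ka_k,0)\le1$. Parseval's formula and \eqref{compat} give
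\[
\int_\T f\ln\frac fg=2\sum_{k\ge1}\frac{1-r^k}{k}Ka_k|f_k|^2\le2(1-r)\sum_{k\ge1}\kappa_k|f_k|^2 .
\]
We divide by $2(1-r)$ and let $r\to1$. This yields
\[
\sum_{k\ge1}T_k\le\sum_{k\ge1}\kappa_k|f_k|^2<\infty .
\]
In view of \eqref{cs}, we conclude that $T_k=\kappa_k|f_k|^2=|f_k|^2$ for every $k$.

If $T_1=0$, then $f=1$. Otherwise, equality in \eqref{cs} for $k=1$ means that $D_{j+1}=pD_j$ for all $j$, with $p\ne0$. Then $T_k>0$, and hence $Ka_k=1$, for all $k$. This gives $KW=-2\ln|2\sin\frac\theta2|$, which is not bounded.
\end{proof}

\begin{remark}
Summing \eqref{cs} over $k$ gives the inequality used by G\'erard and Grellier for the cubic Szeg\H o equation~\cite{GG}.

The conjecture of~\cite{MR2} is also stated for interactions of period $2\pi/n$. Their equilibria have the same period, so the change of variable $\theta\mapsto n\theta$ reduces this case to Theorem~\ref{thm-sub}. The theorem thus applies to the three bounded interactions for which the decay condition is checked in~\cite{MR2}: the two-dimensional Doi--Onsager model, and the noisy transformer and Hegselmann--Krause models in their continuous ranges.
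For unbounded interactions other than the logarithmic one, the proof applies to all equilibria such that $f$ and $\ln f$ belong to $L^2$.
\end{remark}

\subsection{The free energy of a potential}

From now on we make the following assumption.

\begin{hypothesis}\label{hyp}
We have $a_k>0$ for all $k$, $a_k\to0$, and $a_k^2\ge a_{k-1}a_{k+1}$ for all $k\ge2$.
\end{hypothesis}

The ratios $a_{k+1}/a_k$ are then nonincreasing and eventually less than $1$. Hence $(a_k)$ decays exponentially and $W$ is smooth. If $a_2\le1$, the sequence $(a_k)$ is nonincreasing and Theorem~\ref{thm-sub} applies for $K\le1$.

Let $H$ be the Hilbert space of real functions of mean zero such that
\[
\|V\|^2=2\sum_{k\ge1}\frac{k}{a_k}|V_k|^2<\infty .
\]
We have $\sum_k|V_k|\le C\|V\|$, and $H$ is compactly embedded in $C(\T)$. Moreover $\langle W*g,\varphi\rangle=\int_\T g\varphi$ for $g\in L^1$ and $\varphi\in H$. We define
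\[
\G(V)=\frac{\|V\|^2}{2K}-\ln Z(V),\qquad \M(V)=K\,W*M_V .
\]
These maps are analytic on $H$, and $K\nabla\G(V)=V-\M(V)$. The equilibria are therefore the critical points of $\G$, and also the fixed points of $\M$.
Writing $\Ent(f|g)=\int_\T f\ln(f/g)$, a direct computation gives
\begin{align}
\F(f)&=\G(V_f)+\Ent(f|M_{V_f}),\label{dual1}\\
\G(V)&=\F(M_V)+\frac1{2K}\|V-\M(V)\|^2.\label{dual2}
\end{align}
This duality is classical; see~\cite{BBD} for its use in functional inequalities.
The functional $\G$ is coercive and weakly lower semicontinuous, so it attains its minimum. By \eqref{dual1}--\eqref{dual2}, we have $\min\F=\min\G$, and the minimizers of $\F$ are the densities $M_V$ where $V$ minimizes $\G$. Taking $f=M_V$ in \eqref{dual1}, we also get
\begin{equation}\label{descent}
\G(\M(V))\le\G(V)-\frac1{2K}\|V-\M(V)\|^2 .
\end{equation}

Finally, the derivative $A=\M'(V)$ satisfies
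\begin{equation}\label{defA}
\langle A\varphi,\psi\rangle=K\Cov_V(\varphi,\psi),
\end{equation}
where $\Cov_V$ is the covariance under $M_V$. It is a compact, self-adjoint and nonnegative operator, and the Hessian of $\G$ is $(1-A)/K$.

\section{Stability and rates of convergence to equilibria}\label{sec-stab}

\subsection{Main results}

An even potential is written $V=2\sum_{k\ge1}V_k\cos k\theta$. For two even potentials, $V\preceq U$ means that $V_k\le U_k$ for all $k$.

\begin{definition}
An even potential $V\in H$ is \emph{positive} if $V\succeq0$ and $V_1>0$.
\end{definition}

\begin{theorem}\label{thm-super}
Let $K>1$ and $K\ge a_2$.
\begin{itemize}
\item[(i)] There is exactly one positive equilibrium $V^K$. We write $f^K=M_{V^K}$.
\item[(ii)] The minimizers of $\F$ are exactly the rotations of $f^K$.
\item[(iii)] The Hessian of $\G$ at $V^K$ vanishes on $\partial_\theta V^K$ and is coercive on its orthogonal complement.
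\item[(iv)] The map $K\mapsto V^K$ is analytic, and $\frac{\d}{\d K}f^K_k>0$ for all $k\ge1$. Moreover $0<f^K_{k+l}\le f^K_kf^K_l$ for all $k,l\ge1$.
\end{itemize}
\end{theorem}

The next result gives the consequences for the dynamics. We write $E(t)=\F(f(t))-\min\F$.

\begin{theorem}\label{thm-rates}
In each of the following cases, there are positive constants $C$, $\gamma$ and $\delta$, depending only on $K$ and $W$, such that the estimate holds for all $t\ge0$.
\begin{itemize}
\item[(i)] If $a_2\le1$ and $K<1$, every solution of \eqref{pde} satisfies
\[\|f(t)-1\|_{L^1}\le C\sqrt{E(0)}\,e^{-\gamma t}.\]
\item[(ii)] If $K>1$, $K\ge a_2$ and $E(0)<\delta$, there exists $\theta_\infty\in\T$ such that
\[\|f(t)-f^K(\cdot-\theta_\infty)\|_{L^1}\le C\sqrt{E(0)}\,e^{-\gamma t}.\]
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm-super} has three steps. In section~\ref{subsec-pos}, we show that minimizers are positive up to a rotation, and that $\M$ preserves the order $\preceq$. In section~\ref{subsec-local}, we find a class of potentials which is invariant under $\M$ and in which every equilibrium is strictly stable with respect to even perturbations. In section~\ref{subsec-unique}, we enclose any positive equilibrium between two equilibria of this class, and we show that these coincide.

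\subsection{Positive potentials}\label{subsec-pos}

The first lemma is Ginibre's inequality~\cite{Gin} for a single rotator. We recall the proof because we need its strict form.

\begin{lemma}\label{lem-ginibre}
Let $V\succeq0$ and $f=M_V$. Then $f_k\ge0$ and $\Cov_V(\cos k\theta,\cos l\theta)\ge0$ for all $k,l\ge1$. These inequalities are strict if $V_1>0$. Consequently, $0\preceq V\preceq U$ implies $\M(V)\preceq\M(U)$.
\end{lemma}

\begin{proof}
For any $V\in H$, expanding the exponential gives the absolutely convergent series
\begin{equation}\label{expand}
Z(V)\,f_k=\sum_{n\ge0}\frac1{n!}\sum_{k_1+\dots+k_n=k}V_{k_1}\cdots V_{k_n},
\end{equation}
where the $k_i$ are nonzero integers. This proves the claims on $f_k$.

We write the covariance with two independent variables $\theta=\sigma+\tau$ and $\theta'=\sigma-\tau$. It is equal to
\[
\frac2{Z(V)^2}\iint_{\T^2}\sin k\sigma\,\sin l\sigma\,\sin k\tau\,\sin l\tau\,
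\exp\Big(4\sum_{j\ge1}V_j\cos j\sigma\cos j\tau\Big).
\]
After expanding the exponential, this is a sum of squares with nonnegative coefficients. If $V_1>0$, the square of $\int_\T\sin k\sigma\sin l\sigma\cos^n\sigma$ has a positive coefficient for every $n\ge0$. These integrals cannot all vanish, since $\sin k\sigma\sin l\sigma$ is a nonzero even function.

The last claim follows by integrating $\M'$ along the segment from $V$ to $U$.
\end{proof}

The next argument is the usual one behind Griffiths' first inequality.

\begin{proposition}\label{prop-pos}
If $K>1$, every minimizer of $\G$ is a rotation of a positive equilibrium.
\end{proposition}

\begin{proof}
Let $V$ be a minimizer, and let $U$ be the even potential with $U_k=|V_k|$. We have $\|U\|=\|V\|$, and \eqref{expand} with $k=0$ gives $Z(U)\ge Z(V)$. So $U$ is also a minimizer and $Z(U)=Z(V)$. It follows that every product $V_{k_1}\cdots V_{k_n}$ with $k_1+\dots+k_n=0$ is real and nonnegative.

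Let $f=M_U$, and suppose that $U_1=0$. Then $f_1=0$ by \eqref{compat}. The second derivative of $\G$ at $U$ in the direction $2\cos\theta$ is
\begin{equation}\label{unstable}
\frac2K-2(1+f_2)<0,
\end{equation}
which is impossible. Therefore $V_1\ne0$, and after a rotation $V_1=V_{-1}>0$. The product $V_kV_{-1}^k$ is nonnegative, so $V_k\ge0$ for all $k$.
\end{proof}

\subsection{Local analysis about the log-concave equilibria}\label{subsec-local}

For an even potential we write $b_k=kV_k$. A positive sequence $(x_k)$ is log-concave if $x_k^2\ge x_{k-1}x_{k+1}$ at every interior index. The same word is used after extending it by zero.

\begin{definition}
The class $\LL$ consists of the even potentials $V\in H$ such that the sequence $(1,b_1,b_2,\dots)$ is positive and log-concave.
\end{definition}

We use two known facts.
\begin{itemize}
\item[(a)] If $(1,b_1,b_2,\dots)$ is positive and log-concave, then the Taylor coefficients of $\exp\big(\sum_{k\ge1}b_kz^k/k\big)$ form a log-concave sequence (Hansen~\cite{Han}, Bender and Canfield~\cite{BC}).
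\item[(b)] The convolution of two summable log-concave sequences on $\mathbb Z$ is log-concave~\cite{KG}.
\end{itemize}

\begin{lemma}\label{lem-lc}
Let $V\in\LL$, or $V=2\varepsilon\cos\theta$ with $\varepsilon>0$, and let $f=M_V$. Then $(f_k)_{k\ge0}$ is positive and log-concave. In particular,
\begin{equation}\label{submult}
f_{k+l}\le f_kf_l\quad\text{for all }k,l\ge1 .
\end{equation}
If moreover $K\ge a_2$, then $\M(V)\in\LL$.
\end{lemma}

\begin{proof}
Let $D(z)=\exp\big(\sum_{k\ge1}V_kz^k\big)=\sum_{j\ge0}D_jz^j$, so that $e^V=|D(e^{i\theta})|^2$. The sequence $(D_j)$ is positive and summable. It is log-concave, by (a) in the first case and because $D_j=\varepsilon^j/j!$ in the second.
Now $Z(V)f_k=\sum_jD_{j+k}D_j$ is the convolution of $(D_j)$ with its reflection, so $(f_k)$ is log-concave by (b). Since $f_0=1$, this gives \eqref{submult}.

The sequence associated to $\M(V)$ is the termwise product of $(f_0,f_1,f_2,\dots)$ and $(1,Ka_1,Ka_2,\dots)$. The latter is log-concave by Hypothesis~\ref{hyp} and the inequality $K^2\ge Ka_2$.
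\end{proof}

We also need an identity which holds for every smooth even potential. The $k$-th Fourier coefficient of the relation $\partial_\theta f=f\,\partial_\theta V$ reads
\begin{equation}\label{rot}
kf_k=\sum_{l\ge1}b_l\,(f_{k-l}-f_{k+l}).
\end{equation}

\begin{proposition}\label{prop-stab}
Let $V\in\LL$ be an equilibrium, and let $A=\M'(V)$.
\begin{itemize}
\item[(i)] On odd functions, the largest eigenvalue of $A$ is $1$. It is simple, with eigenvector $\partial_\theta V$.
\item[(ii)] On even functions, the norm of $A$ is less than $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $f=M_V$ is even, $A$ preserves parity. We identify both $2\sum\varphi_l\sin l\theta$ and $2\sum\varphi_l\cos l\theta$ with the sequence $(\varphi_l)_{l\ge1}$. By \eqref{defA}, the two restrictions of $A$ have the matrices
\[
A^{\rm odd}_{kl}=\frac{Ka_k}{k}\,(f_{k-l}-f_{k+l}),\qquad
A^{\rm even}_{kl}=\frac{Ka_k}{k}\,(f_{k-l}+f_{k+l}-2f_kf_l).
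\]
Lemma~\ref{lem-ginibre} and \eqref{submult} give
\begin{equation}\label{compare}
0<A^{\rm even}_{kl}\le A^{\rm odd}_{kl}.
\end{equation}
Both operators are compact and self-adjoint, with positive entries in an orthogonal basis. By the Perron--Frobenius theorem, the largest eigenvalue of each of them is simple and has an eigenvector with positive entries.

The sequence $b=(Ka_kf_k)$ belongs to $H$ and has positive entries. By \eqref{rot}, we have $A^{\rm odd}b=b$. Since $b$ is not orthogonal to the Perron eigenvector, it is proportional to it. As $b$ represents $-\partial_\theta V$, this proves (i).

Next, we have
\begin{equation}\label{sublin}
(b-A^{\rm even}b)_k=\frac{2Ka_k}{k}\sum_{l\ge1}b_l\,(f_kf_l-f_{k+l})\ge0 .
\end{equation}
Suppose that this vanishes for $k=1$. Then $f_l=f_1^{\,l}$ for all $l\ge1$, so $f$ is a Poisson kernel and $V_l=f_1^{\,l}/l$. By \eqref{compat}, this gives $Ka_l=1$ for all $l$, against Hypothesis~\ref{hyp}.
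So \eqref{sublin} is positive for $k=1$. If $\rho$ and $\varphi$ are the Perron eigenvalue and eigenvector of $A^{\rm even}$, we obtain
\[
(1-\rho)\langle\varphi,b\rangle=\langle\varphi,b-A^{\rm even}b\rangle>0,
\]
which proves (ii).
\end{proof}

\begin{remark}
Let $V^{(r)}$ be the potential with coefficients $r^kV_k$. Inequality \eqref{sublin} says that $r^{-k}(M_{V^{(r)}})_k$ has a nonpositive derivative at $r=1$. For $V=\kappa\cos\theta$ and $k=1$, this is the decrease of $c(\kappa)/\kappa$ used in~\cite{DFL}.
\end{remark}

\subsection{Uniqueness of the minimizer}\label{subsec-unique}

\begin{proof}[Proof of Theorem~\ref{thm-super}]
We first construct two equilibria in $\LL$.
The potential $KW$ has $b_k=Ka_k$, so it belongs to $\LL$. Since $f_k\le1$, we have $\M(V)\preceq KW$ for all $V\succeq0$. By Lemma~\ref{lem-ginibre}, the iterates $\M^n(KW)$ decrease. By dominated convergence, they converge in $H$ to an equilibrium $V^+$. Every equilibrium $V\succeq0$ satisfies $V\preceq V^+$.

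Now let $U=2\varepsilon\cos\theta$. We have $\M(U)_1=K\varepsilon+O(\varepsilon^3)$ and $K>1$, so $U\preceq\M(U)$ for all small $\varepsilon>0$. The iterates $\M^n(U)$ then increase to an equilibrium $V^-\preceq V^+$, all of whose coefficients are positive. Every positive equilibrium $V$ with $V_1\ge\varepsilon$ satisfies $V^-\preceq V$.
Log-concavity passes to the limit, so Lemma~\ref{lem-lc} shows that $V^-$ and $V^+$ belong to $\LL$.

We now prove that $V^-=V^+$. Consider the set
\[
\mathcal S=\{V\in\LL:\ V^-\preceq V\preceq V^+\}.
\]
It is compact in $H$, and invariant under $\M$ by Lemmas~\ref{lem-ginibre} and~\ref{lem-lc}. It is also connected: two of its elements $V$ and $\widetilde V$ are joined inside $\mathcal S$ by the path with coefficients $V_k^{1-s}\widetilde V_k^{\,s}$, for $0\le s\le1$.

By Proposition~\ref{prop-stab}(ii), each fixed point of $\M$ in $\mathcal S$ is the center of a ball of even potentials on which $\M$ is a contraction. The set of points of $\mathcal S$ whose iterates converge to it is therefore open in $\mathcal S$.
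Let $V\in\mathcal S$. By \eqref{descent}, we have $\|\M^{n+1}(V)-\M^n(V)\|\to0$, so every accumulation point of the iterates is a fixed point. The iterates thus enter one of these balls, and converge.
Hence $\mathcal S$ is a disjoint union of open sets, one for each fixed point. Since it is connected, there is only one fixed point, and $V^-=V^+$.

As $\varepsilon$ can be taken arbitrarily small, every positive equilibrium is equal to $V^K:=V^+$. This proves (i). Point (ii) follows from Proposition~\ref{prop-pos} and rotation invariance. Point (iii) follows from Proposition~\ref{prop-stab} and the compactness of $A$.

It remains to prove (iv). By construction, $V^K$ is nondecreasing in $K$. Its one-sided limits within the range $K>1$, $K\ge a_2$ are positive equilibria, so $V^K$ is continuous in $K$ by (i). Since $1-A^{\rm even}$ is invertible, the implicit function theorem shows that it is analytic, with
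\[
\frac{\d V^K}{\d K}=\frac1K\sum_{n\ge0}(A^{\rm even})^n\,V^K .
\]
This potential has positive coefficients, so $\frac{\d}{\d K}f^K_k=\Cov_{V^K}\big(\cos k\theta,\frac{\d V^K}{\d K}\big)>0$ by Lemma~\ref{lem-ginibre}. The last claim is \eqref{submult}.
\end{proof}

\subsection{Rates of convergence}\label{subsec-rates}

We compare the solution with the moving density $M_{V_{f(t)}}$, in the spirit of~\cite{DFL}. The potential $V_{f(t)}$ stays in the set
\[
\mathcal K=\{V\in H:\ |V_k|\le Ka_k/k\text{ for all }k\ge1\},
\]
which is compact in $H$.

\begin{lemma}\label{lem-decay}
Let $1<p\le2$ and $0<\delta\le\infty$. Suppose that
\begin{equation}\label{loja}
\G(V)-\min\G\le C\|\nabla\G(V)\|^p\quad\text{for all }V\in\mathcal K\text{ with }\G(V)-\min\G<\delta .
\end{equation}
Then there is $c>0$ such that $E'\le-c\min(E,E^{2/p})$ for every solution with $E(0)<\delta$.
\end{lemma}

\begin{proof}
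We write $M=M_{V_f}$. The uniform measure on the circle satisfies a logarithmic Sobolev inequality~\cite{Wei}, and $\|V_f\|_\infty\le K\|W\|_\infty$. The Holley--Stroock perturbation lemma~\cite{HS} therefore gives $\Ent(f|M)\le C\,\D(f)$, with $C$ independent of $f$.
Moreover $\nabla\G(V_f)=W*(f-M)$, so Pinsker's inequality gives
\[
\|\nabla\G(V_f)\|^2\le C\|f-M\|_{L^1}^2\le C\Ent(f|M)\le C\,\D(f).
\]
By \eqref{dissip} and \eqref{dual1}, we have $\G(V_f)-\min\G\le E(t)<\delta$. Using \eqref{dual1} and \eqref{loja}, we get $E\le C(\D+\D^{p/2})$. The result follows from $E'=-\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rates}]
We first check \eqref{loja} with $p=2$.
In case (i), the eigenvalues of $A$ at $V=0$ are $Ka_k/k\le K<1$, so \eqref{loja} holds near $0$. By Theorem~\ref{thm-sub}, $\nabla\G$ vanishes nowhere else. By compactness, \eqref{loja} holds on all of $\mathcal K$, with $\delta=\infty$.

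In case (ii), the minimizers of $\G$ form a circle $\mathcal O$. By compactness, if $\delta$ is small, every $V\in\mathcal K$ with $\G(V)-\min\G<\delta$ is close to $\mathcal O$. Let $V^*$ be a nearest point of $\mathcal O$. Then $\xi=V-V^*$ is orthogonal to $\partial_\theta V^*$. Theorem~\ref{thm-super}(iii) and Taylor's formula give $\G(V)-\min\G\le C\|\xi\|^2$ and $\|\nabla\G(V)\|\ge c\|\xi\|$, as required.

In both cases, Lemma~\ref{lem-decay} gives $E(t)\le E(0)e^{-2\gamma t}$. We now control the displacement of $V_f$. From \eqref{pde} and the Cauchy--Schwarz inequality, we have $|\partial_tf_k|\le k\sqrt{\D}$. Hence $\|\partial_tV_f\|^2\le2K^2\,\D\sum_kka_k$, and
\[
\int_t^\infty\|\partial_sV_f\|\,\d s\le C\sum_{n\ge0}\Big(\int_{t+n}^{t+n+1}\D\,\d s\Big)^{1/2}
\le C\sum_{n\ge0}\sqrt{E(t+n)}\le C\sqrt{E(0)}\,e^{-\gamma t}.
\]
So $V_f$ converges at this rate to a limit $V_\infty$, which minimizes $\G$ by \eqref{dual1}. Finally, \eqref{dual1} and Pinsker's inequality give
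\begin{equation}\label{final}
\|f-M_{V_\infty}\|_{L^1}\le\sqrt{2E}+C\|V_f-V_\infty\|,
\end{equation}
and the theorem follows.
\end{proof}

\section{Phase transitions}\label{sec-phase}

We now combine the two regimes. In section~\ref{subsec-second}, we suppose that $a_2\le1$, so that Theorems~\ref{thm-sub} and~\ref{thm-super} cover all $K>0$. The noisy transformer is treated in section~\ref{subsec-transformer}.

\subsection{Second order phase transition}\label{subsec-second}

Let $m\ge1$ be the integer such that $a_1=\dots=a_m=1>a_{m+1}$. The order parameter is $c(K)=|f_1|$, where $f$ is any minimizer of $\F$.

\begin{proposition}\label{prop-second}
Suppose that $a_2\le1$. Then $c(K)=0$ for $K\le1$, and $c$ is an analytic bijection from $(1,\infty)$ onto $(0,1)$, with $c'>0$. The function $K\mapsto\min\F$ is analytic except at $K=1$. Moreover,
\begin{equation}\label{exponent}
K-1\sim\frac{m\,(1-a_{m+1})}{m+1-a_{m+1}}\;c(K)^{2m}\quad\text{as }K\downarrow1 .
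\end{equation}
\end{proposition}

\begin{proof}
As $K\downarrow1$, the potentials $V^K$ decrease to an equilibrium for $K=1$. It is $0$ by Theorem~\ref{thm-sub}, so $c(K)\to0$. Since $V^K\succeq2Kc(K)\cos\theta$ and $Kc(K)\to\infty$, Lemma~\ref{lem-ginibre} gives $c(K)\to1$ as $K\to\infty$. In view of Theorems~\ref{thm-sub} and~\ref{thm-super}, only \eqref{exponent} remains to be proved.

We write $f=f^K$ and $c=c(K)$. Inserting $b_l=Ka_lf_l$ in \eqref{rot}, we get
\begin{equation}\label{triangular}
(k-Ka_k)f_k=K\sum_{l=1}^{k-1}a_lf_lf_{k-l}-K\sum_{l\ge1}(a_l-a_{l+k})f_lf_{l+k}.
\end{equation}
By Theorem~\ref{thm-super}(iv), we have $f_l\le c^l$, so the last sum is $O(c^{k+2})$. By induction on $k\ge2$, we obtain
\[
f_k\sim c^k\quad\text{for }k\le m,\qquad f_{m+1}\sim\frac{m}{m+1-a_{m+1}}\,c^{m+1}.
\]
For $k=1$, equation \eqref{triangular} reads
\[
(K-1)c=K(1-a_{m+1})f_mf_{m+1}+O(c^{2m+3}),
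\]
which gives \eqref{exponent}.
\end{proof}

The inverse function $c\mapsto K(c)$ plays the role of the compatibility function of~\cite{DFL}. Its order of contact at $c=0$ also governs the dynamics at the critical point.

\begin{proposition}\label{prop-critical}
Suppose that $a_2\le1$ and $K=1$. Then every solution of \eqref{pde} satisfies $\|f(t)-1\|_{L^1}\le C\,t^{-1/(2m)}$ for all $t>0$, where $C$ depends on $f^0$ and $W$.
\end{proposition}

\begin{proof}
We write $H=H_1\oplus H'$, where $H_1$ consists of the functions $v=2s\cos(\theta-\theta_0)$. Near $(K,V)=(1,0)$, the Hessian of $\G$ is coercive on $H'$, because $a_k/k\le\frac12$ for $k\ge2$.
By the implicit function theorem, the $H'$ component of $\nabla\G$ vanishes exactly on a graph $V=v+Y_K(v)$, with $Y_K$ analytic and $Y_K(v)=O(s^2)$.
By rotation invariance, $g_K(s)=\G(v+Y_K(v))$ is an even analytic function of $s$, and
\[
g_K(s)=\Big(\frac1K-1\Big)s^2+O(s^4).
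\]
The function $h(K,s)=g_K'(s)/s$ is thus analytic, with $\partial_Kh(1,0)=-2$. For $K>1$ close to $1$, it vanishes at $s_K=V^K_1=Kc(K)$. Hence $h(1,s_K)\sim2(K-1)$. By \eqref{exponent}, $g_1'(s)$ is equivalent to a positive multiple of $s^{2m+1}$ as $s\downarrow0$.

We now take $K=1$ and write a small potential as $V=v+Y_1(v)+\xi$, with $s\ge0$ and $\xi\in H'$. Then $\G(V)$ is bounded above and below by positive multiples of $s^{2m+2}+\|\xi\|^2$.
The $H'$ component of $\nabla\G(V)$ has norm at least a positive multiple of $\|\xi\|$. The $H_1$ component has norm $g_1'(s)/\sqrt2+O(\|\xi\|)$. Therefore $s^{2m+1}+\|\xi\|\le C\|\nabla\G(V)\|$, and we get
\[
\G(V)\le C\|\nabla\G(V)\|^{\frac{2m+2}{2m+1}},\qquad \|V\|^{2m+2}\le C\,\G(V).
\]
By Theorem~\ref{thm-sub}, the only critical point of $\G$ is $0$, and so it is also the only minimizer. By compactness, both inequalities extend to $\mathcal K$.

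Lemma~\ref{lem-decay} with $p=\frac{2m+2}{2m+1}$ gives $E(t)\le Ct^{-(m+1)/m}$. Hence $\|V_f\|\le Ct^{-1/(2m)}$, and we conclude with \eqref{final}, where $V_\infty=0$.
\end{proof}

The same results describe globally the branches which bifurcate from the higher modes.

\begin{proposition}\label{prop-branches}
Suppose that $a_2\le1$. For each $n\ge1$ such that $Ka_n>n$, there is exactly one equilibrium $V\succeq0$ with minimal period $2\pi/n$. There is no other nonzero equilibrium $V\succeq0$. For $n\ge2$, these equilibria are not local minimizers of $\G$.
\end{proposition}

\begin{proof}
Let $V\succeq0$ be a nonzero equilibrium, and let $n$ be the greatest common divisor of the indices $k$ such that $V_k>0$. By \eqref{expand}, we have $f_n>0$, and so $V_n>0$.
We write $V(\theta)=U(n\theta)$. Then \eqref{compat} says exactly that $U$ is a positive equilibrium for the coupling $Ka_n/n$ and the sequence $(a_{nk}/a_n)_{k\ge1}$. This sequence is nonincreasing and satisfies Hypothesis~\ref{hyp}. Theorems~\ref{thm-sub} and~\ref{thm-super} give the first two claims.
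If $n\ge2$, then $f_1=0$ and $K>1$, so \eqref{unstable} applies.
\end{proof}

\subsection{Application to the noisy transformer}\label{subsec-transformer}

Let $I_k$ be the modified Bessel functions. The normalized interaction is
\[
W(\theta)=\frac{e^{\beta\cos\theta}-I_0(\beta)}{I_1(\beta)},\qquad a_k=\frac{k\,I_k(\beta)}{I_1(\beta)} .
\]
The coupling constant of~\cite{MR2} is $K\beta/(2I_1(\beta))$.
Lemma~\ref{lem-lc} with $\varepsilon=\beta/2$ shows that $(I_k(\beta))$ is log-concave, so Hypothesis~\ref{hyp} holds for every $\beta>0$. It also gives $a_3\le\frac34a_2^2$.
The coefficient $a_2=2I_2(\beta)/I_1(\beta)$ increases with $\beta$ and stays below $2$. It is equal to $1$ at $\beta_*\approx2.447$. Thus $m=1$ for $\beta<\beta_*$, and $m=2$ for $\beta=\beta_*$. We have proved the following.

\begin{theorem}\label{thm-transformer}
Consider the noisy transformer model on the circle with $0<\beta\le\beta_*$.
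\begin{itemize}
\item[(i)] For $K\le1$, the uniform distribution is the only equilibrium, and all solutions converge to it. The convergence is exponential for $K<1$. For $K=1$, the error is $O(t^{-1/2})$ if $\beta<\beta_*$, and $O(t^{-1/4})$ if $\beta=\beta_*$.
\item[(ii)] For every $K>1$, the minimizer of the free energy is unique up to rotations. It is nondegenerate, analytic in $K$, and exponentially stable in the sense of Theorem~\ref{thm-rates}(ii). In particular there is no second phase transition.
\item[(iii)] As $K\downarrow1$, we have
\[
c(K)\sim\Big(\frac{2-a_2}{1-a_2}\,(K-1)\Big)^{\frac12}\ \text{ if }\beta<\beta_*,\qquad
c(K)\sim\Big(\frac{3-a_3}{2(1-a_3)}\,(K-1)\Big)^{\frac14}\ \text{ if }\beta=\beta_* .
\]
\end{itemize}
For $\beta>\beta_*$, the minimizer has the properties stated in (ii) whenever $K\ge2I_2(\beta)/I_1(\beta)$, and hence whenever $K\ge2$.
\end{theorem}

\begin{remark}
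Hypothesis~\ref{hyp} also holds for the wrapped Gaussian, where $a_k=ke^{-\tau(k^2-1)}$, and for the Poisson kernel, where $a_k=kq^{k-1}$. Section~\ref{subsec-second} applies to them when $\tau\ge\frac13\ln2$ and $q\le\frac12$ respectively.
\end{remark}

\section{Conclusion}\label{sec-conclu}

We have extended the link between the slope of a compatibility equation and stability to interactions with infinitely many modes. Below the threshold, the decay condition alone excludes all nonuniform equilibria. Above it, log-concavity gives a single, nondegenerate branch of minimizers. This determines the phase diagram of the noisy transformer on the circle whenever its transition is continuous.

Several questions are not settled here. For $\beta>\beta_*$ the transition is discontinuous~\cite{MR2}, and our argument does not reach the range $K<2I_2(\beta)/I_1(\beta)$, where hysteresis is expected. The Doi--Onsager and Hegselmann--Krause interactions are covered by Theorem~\ref{thm-sub} but not by Hypothesis~\ref{hyp}. We have not classified the equilibria outside Proposition~\ref{prop-branches} for $K>1$, nor proved lower bounds matching Proposition~\ref{prop-critical}. Finally, the factorization $f=|D|^2$ is specific to the circle, and spheres of higher dimension will require another idea.

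\end{document}
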